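\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}

\title{Exactly independent p-values for FDR control\\ in group-sparse and multitask regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, when groups are large, correlation between groups can be removed from a linear regression at no cost in power. For any full-rank design we construct one p-value per group, so that the null p-values are exactly uniform, mutually independent, and independent of the rest. Let $g$ be the smallest group size, or the number of responses, and let $K$ be the largest eigenvalue of the standardized covariance of the least squares estimator. If $g\gg K+\log^3p$, then against effects with random directions each p-value is asymptotically at least as powerful as the classical $\chi^2$ test of its group. The condition $g\gtrsim K$ is necessary for constructions of this kind. In contrast, there are designs on which every group knockoff filter makes a bounded number of discoveries, whatever the group size. For Gaussian features, our results extend to multitask regression with unknown noise covariance and more features than observations.
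\end{abstract}

\section{Introduction}

When features come in groups, or when many responses share the same features, the natural unit of discovery is a group of coefficients. The classical way to select groups is to test each one and apply the Benjamini--Hochberg (BH) procedure \cite{BH}. The tests are dependent, however, and BH can exceed its nominal false discovery rate (FDR) for correlated Gaussian tests \cite{Dobriban,Lei}. The knockoff filter \cite{BC}, and the group and multitask versions of Dai and Barber \cite{DB}, instead create independence by adding noise. Group knockoffs avoid paying for correlation within groups, and later work improved their construction \cite{SJ,Chu} or replaced each group by a prototype \cite{CHH}. Correlation between groups remains costly. For ungrouped features, Li and Fithian \cite{LF} proved that it can leave every fixed-design knockoff method powerless, which they call \emph{whiteout}. Conditional calibration \cite{FL,LFL} controls the FDR with dependent tests, but we know of no power guarantee for it that covers all designs.

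In this work we show that large groups remove this cost altogether. We turn the data into independent unit-variance Gaussian statistics, one per group, with mean zero for the null groups (Theorem~\ref{thm:exact}). Every method that is valid for independent tests therefore applies, in finite samples. Once the group size exceeds a spectral parameter of the design, which is never more than the number of groups, the means of these statistics are asymptotically at least those of the standardized $\chi^2$ statistics (Theorem~\ref{thm:power}). The construction extends to multitask regression with random features (Theorem~\ref{thm:multi}). Its requirement on the group size has the right order, and group knockoffs cannot achieve the same result at any group size (Theorem~\ref{thm:lower}).

\section{Background}

\subsection{Group sparse linear regression}
Consider $y=X\beta+z$, where $X\in\R^{n\times p}$ has full column rank and $z\sim\N(0,\sigma^2I)$. The features form groups $G_1,\dots,G_m$ of sizes $p_1,\dots,p_m$, and $g=\min_ip_i$. Group $i$ is null if $\beta_{G_i}=0$. We take $\sigma$ to be known, except where stated. Subscripts $i,j$ refer to blocks, $|\cdot|$ is the Euclidean norm, and $\norm{\cdot}$ is the operator norm.

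Let $\widehat\beta$ be the least squares estimator and let $\Omega=(X^\top X)^{-1}$. Put $Z_i=\sigma^{-1}\Omega_{ii}^{-1/2}\widehat\beta_{G_i}$ and $\theta_i=\sigma^{-1}\Omega_{ii}^{-1/2}\beta_{G_i}$. Then
\begin{equation}\label{eq:model}
Z\sim\N(\theta,R),\qquad R_{ii}=I_{p_i},\qquad K:=\norm{R}\in[1,m].
\end{equation}

\subsection{Multitask learning}
In the multitask model $Y=XB+E$, there are $m$ features and $r$ responses, and the rows of $E$ are i.i.d.\ $\N(0,\Sigma)$. Feature $j$ is null if row $j$ of $B$ is zero. If $\Sigma$ is known, multiplying $Y$ by $\Sigma^{-1/2}$ gives \eqref{eq:model} with $g=r$, $p=mr$ and $R=R_0\otimes I_r$. Here $R_0$ is the correlation matrix associated with $(X^\top X)^{-1}$.

\subsection{The group false discovery rate and power}
The group FDR is the expected fraction of null groups among those selected. All of our validity results hold for every fixed $\theta$. To measure power, we average over the directions of the effects:
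\begin{equation}\label{eq:prior}
\theta_i\sim\N(0,\gamma_iI_{p_i})\ \text{ independently},\qquad \delta_i:=\gamma_i\sqrt{p_i/2}.
\end{equation}
The variances $\gamma_i\ge0$ are arbitrary and unknown, and $\gamma_i=0$ for null groups. Some condition on the directions is unavoidable; see Theorem~\ref{thm:lower}(c).

The classical test of group $i$ rejects for large $|Z_i|^2$. It is the $F$-test with $\sigma$ known. Under \eqref{eq:prior}, $|Z_i|^2\sim(1+\gamma_i)\chi^2_{p_i}$. As $p_i\to\infty$ with $\delta_i$ fixed, its power therefore tends to that of a one-sided test based on a $\N(\delta_i,1)$ variable. If $R=I$, it is the most powerful valid test, by the Neyman--Pearson lemma. So $\delta_i$ is the largest mean that we can hope to guarantee for all designs.

\subsection{The group knockoff filter}\label{sec:knock}
Group knockoffs \cite{DB} satisfy $\widetilde X^\top\widetilde X=X^\top X$ and $\widetilde X^\top X=X^\top X-S$, where $S$ is block diagonal and $0\preceq S\preceq2X^\top X$. One computes statistics $W_1,\dots,W_m$ from the Gram matrix of $[X\ \widetilde X]$ and from $[X\ \widetilde X]^\top y$. Swapping group $i$ with its knockoff must change the sign of $W_i$ and nothing else. The selected set is $\widehat S=\{i:W_i\ge t\}$ for a data-dependent $t>0$. With or without the ``+'' correction, a nonempty selection at level $q\in(0,1)$ satisfies
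\begin{equation}\label{eq:filter}
\#\{i:W_i\le-t\}\le q\,|\widehat S|.
\end{equation}

\section{Independent p-values for group sparsity}

Knockoffs make entire blocks independent, but a test needs only one number per group. If we project block $i$ on a unit vector $a_i$, the projections have covariance matrix $(a_i^\top R_{ij}a_j)_{ij}$. For unrelated directions this matrix is close to the identity once $g\gg K$, so very little added noise makes it exactly diagonal.

The directions must also point towards the $\theta_i$. We learn them from an independent copy of the data, multiplied by $R^{-1/2}$. This makes their noise independent across groups, and it loses no signal on average because $(R^{-1/2})_{ii}\succeq I$. Learning on one half of the data and testing on the other would lose a factor $\sqrt2$. We therefore use many copies in sequence, and mask the $m$ tested components of each copy before learning from it.

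Several ingredients are known. Splitting Gaussian data by adding and subtracting noise is due to \cite{TT,RY,Leiner}, and the noise that makes a covariance diagonal is the whitening of \cite{LF,ST}. The two-copy statistic and its $\sqrt2$ loss appear in \cite{KR}, and sequential inner products appear in martingale tests such as \cite{CR}. Multiplication by $R^{-1/2}$ is used for ranking in \cite{ZS}. Tests of a single group that borrow a direction from the other coefficients are studied in \cite{MH,PSJ}. What is new here is exact joint independence without loss of power.

\subsection{Construction}
Fix an integer $L$ with $2\le L\le g$, and set
\[
\eps=1/L,\qquad \eta=\eps^3/8,\qquad \kappa=1+100L^3\sqrt{K/g}.
\]
All auxiliary noise below is drawn afresh.

\paragraph{Step 1: damp very strong groups.}
Draw $\omega\sim\N(0,R)$, and form
\[
Z^{\rm pil}=\sqrt\eps\,Z+\sqrt{1-\eps}\,\omega,\qquad Z^{\rm main}=\sqrt{1-\eps}\,Z-\sqrt\eps\,\omega.
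\]
These vectors are independent, and each has covariance $R$. Let $J_i$ be the first $\lfloor\eps p_i\rfloor$ coordinates of group $i$. Let $s_i$ be the mean square of $Z^{\rm pil}$ over $J_i$, and define $w_i>0$ by
\[
w_i^2=\frac{(1-\eps)\eta}{\max\{\eta,\ s_i-1\}}.
\]
Now delete the coordinates $J_i$, and mark restriction to the remaining ones by a prime. Block $i$ has dimension $d_i=p_i-\lfloor\eps p_i\rfloor\ge(1-\eps)p_i\ge g/2$. Put
\[
Z_i^*=w_i(Z^{\rm main}_i)'+\sqrt{1-w_i^2}\,\zeta_i,\qquad\zeta\sim\N(0,I).
\]
Given $s=(s_1,\dots,s_m)$, the covariance of $Z^*$ is $Q=wR'w+I-w^2$, where $w=\diag(w_iI_{d_i})$. It satisfies
\begin{equation}\label{eq:Q}
Q_{ii}=I,\qquad \eps I\preceq Q\preceq KI.
\end{equation}

\paragraph{Step 2: split.}
Append $L-1$ independent $\N(0,Q)$ vectors to $Z^*$. Mix these $L$ vectors by an orthogonal matrix whose first column has all entries $L^{-1/2}$, and multiply each result by $Q^{-1/2}$. Given $s$, we obtain
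\[
V^1,\dots,V^L\ \overset{\rm iid}{\sim}\ \N(Q^{-1/2}\vartheta,I),\qquad \vartheta_i=w_i\sqrt{(1-\eps)/L}\;\theta_i'.
\]

\paragraph{Step 3: project and mask.}
For a block vector $h$, let $M(h)$ be $Q^{1/2}$ times the matrix with $m$ columns whose $i$th column equals $h_i/\sqrt{d_i}$ in block $i$ and zero elsewhere. Set $H^1=V^1$. For $\ell=1,\dots,L-1$, let
\[
M_\ell=\frac{c_\ell}{\kappa\sqrt\ell}\,M(H^\ell),
\]
where $c_\ell$ is the largest number in $(0,1]$ for which $\norm{M_\ell}^2\le1+\eps$. Draw $\psi^\ell\sim\N(0,I_m)$ and $\nu^\ell\sim\N(0,(1+\eps)I_m-M_\ell^\top M_\ell)$ independently, and set
\begin{align}
T^\ell&=M_\ell^\top V^{\ell+1}-\sqrt\eps\,\psi^\ell+\nu^\ell,\label{eq:T}\\
H^{\ell+1}&=H^\ell+V^{\ell+1}+\eps^{-1/2}M_\ell\psi^\ell.\label{eq:H}
\end{align}
We call $F=(s,H^1,\dots,H^L)$ the side information.

\subsection{Filter step}
With $\Lambda=(1+2\eps)L(L-1)/2$, define
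\[
T=\Lambda^{-1/2}\sum_{\ell=1}^{L-1}\sqrt\ell\;T^\ell,\qquad P_i=1-\Phi(T_i),
\]
where $\Phi$ is the standard normal distribution function. Apply BH at level $q$ to $P_1,\dots,P_m$. Any other procedure for independent p-values can be used instead, with weights or an ordering computed from $F$ if desired. The whole method runs in polynomial time.

\subsection{Theoretical results}

\begin{theorem}\label{thm:exact}
For every $R$ and every $\theta$, conditionally on $F$, the statistics $T_i$ are independent, with
\[
T_i\sim\N(\mu_i,1),\qquad\mu_i=\ip{v_i}{\theta_i},
\]
where $v_i$ is a function of $F$ that does not depend on $\theta$. In particular, the null p-values are i.i.d.\ uniform and independent of $F$ and the non-null p-values. If $m_0$ groups are null, BH has group FDR exactly $qm_0/m$.
\end{theorem}

\begin{proof}
Condition on $s$, $H^1,\dots,H^\ell$ and $T^1,\dots,T^{\ell-1}$. Then $M_\ell$ is fixed, and $(H^{\ell+1},T^\ell)$ is jointly Gaussian. By \eqref{eq:T} and \eqref{eq:H},
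\[
\Cov(H^{\ell+1},T^\ell)=M_\ell-M_\ell=0,\qquad\Cov(T^\ell)=(1+2\eps)I_m.
\]
The mean of $T^\ell$ is $M_\ell^\top Q^{-1/2}\vartheta$, whose $i$th entry is $c_\ell\ip{H_i^\ell}{\vartheta_i}/(\kappa\sqrt{\ell d_i})$.

Thus $H^{\ell+1}$ and $T^\ell$ are conditionally independent, and neither conditional law involves $T^1,\dots,T^{\ell-1}$. The joint law of all the variables is therefore the law of $F$ times the product of these Gaussian laws for the $T^\ell$. Given $F$, the weighted sum $T$ has identity covariance and means
\begin{equation}\label{eq:mu}
\mu_i=\frac1{\kappa\sqrt{\Lambda d_i}}\sum_{\ell=1}^{L-1}c_\ell\ip{H_i^\ell}{\vartheta_i}.
\end{equation}
This has the stated form. The last claim is the standard FDR identity for BH under independence \cite{BY}.
\end{proof}

Exact independence also holds when $\sigma$ is unknown, provided that $n\ge(L+6)p$. Work with $\sigma Z$, and note that the residuals supply $n-p$ independent $\N(0,\sigma^2)$ variables. At most $(L+3)p$ of them are needed as auxiliary noise. Use $p$ more to form an estimate $\widehat\sigma$, include it in $F$, and replace $s_i$ and $M(H^\ell)$ by $s_i/\widehat\sigma^2$ and $M(H^\ell)/\widehat\sigma$. The proof above now gives independent $T_i$ with variance $\sigma^2$. Studentizing $T_i$ with its own $p_i$ unused residuals gives independent $t$-tests.

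We return to known $\sigma$ for our main result. Define
\[
\tau_i=\frac{\tr\,(Q^{-1/2})_{ii}}{d_i},\qquad\bar\delta_i=\min\Big\{\gamma_i,\frac{\eps^2}{16}\Big\}\sqrt{p_i/2}.
\]
For a unit vector $x$ supported on block $i$, Jensen's inequality gives $x^\top Q^{-1/2}x\ge(x^\top Qx)^{-1/2}=1$. Together with \eqref{eq:Q}, this shows that
\begin{equation}\label{eq:jensen}
I\preceq(Q^{-1/2})_{ii}\preceq\eps^{-1/2}I,\qquad\text{and so}\quad\tau_i\ge1.
\end{equation}

\begin{theorem}\label{thm:power}
There is a universal constant $C$ with the following property. Let $L\ge10$ and $g\ge CL^7\log^3p$. For every $R$ and all $\gamma_1,\dots,\gamma_m\ge0$, with probability at least $1-1/p$ under \eqref{eq:prior},
\[
\mu_i\ \ge\ \frac{(1-6\eps)\,\tau_i\,\bar\delta_i-\eps}{1+100L^3\sqrt{K/g}}\qquad\text{for all }i.
\]
\end{theorem}

There is no sparsity assumption and no upper bound on the effects. The truncation in $\bar\delta_i$ acts only above a level of order $\log^{3/2}p$, far beyond any rejection threshold of BH at a fixed $q$.

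\begin{corollary}\label{cor:BH}
Suppose that $g/(K+\log^3p)\to\infty$, and let $L\to\infty$ slowly enough that $L^7(K+\log^3p)/g\to0$. There are i.i.d.\ $\N(0,1)$ variables $\xi_i$ such that, with probability at least $1-1/p$,
\[
T_i=\xi_i\ \text{ for all null }i,\qquad T_i\ge\xi_i+(1-o(1))\bar\delta_i-o(1)\ \text{ for all other }i.
\]
The $o(1)$ terms are deterministic and uniform in $i$ and $\gamma$. On this event, our filter selects every group that BH selects from the independent statistics on the right-hand sides.
\end{corollary}

\begin{proof}
Take $\xi_i=T_i-\mu_i$, apply Theorems~\ref{thm:exact} and~\ref{thm:power}, and note that $\kappa\to1$. Lowering p-values can only enlarge the BH selection.
\end{proof}

Since $K\le m$, the condition $g\gg m+\log^3p$ covers all designs at once. The factor $\tau_i$ can also give a strict gain over the $\chi^2$ test. For example, let $R=R_0\otimes I_g$ with all off-diagonal entries of $R_0$ equal to $\rho\ge0$, and suppose that all $\gamma_i\le\eps^2/16$. On the event \eqref{eq:pilot} below, all $w_i^2=1-\eps$, and so $\tau_i\ge(1-1/m)(1-(1-\eps)\rho)^{-1/2}$.

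The proof of Theorem~\ref{thm:power} uses four known facts.
\begin{enumerate}
\item[(F1)] \cite[Lemma 1]{LM} For $0<t\le1$, $\P(|\chi^2_d/d-1|>t)\le2e^{-dt^2/8}$. For $A\succeq0$ and $\xi\sim\N(0,I)$, $\P(\xi^\top A\xi<\tr A-2\sqrt{t\tr A^2})\le e^{-t}$ for every $t>0$.
\item[(F2)] \cite[Theorem 1.1]{Tropp} Let $A_i\succeq0$ be independent random matrices of dimension at most $p$, with $\norm{A_i}\le\varrho$ and $\norm{\sum_i\E A_i}\le K$. Then $\P(\norm{\sum_iA_i}\ge2K+t)\le pe^{-t/\varrho}$.
\item[(F3)] \cite[Corollary 2.2 and Lemma 2.5]{BBvH} Let $M$ be a centered Gaussian matrix with at most $p$ rows and columns. Let $a^2=\norm{\E M^\top M}$ and $b^2=\norm{\E MM^\top}$, and let $v^2$ be the norm of the covariance matrix of its entries. For a universal $C_0$, with probability at least $1-e^{-t^2}$,
\[
\norm{M}\le a+b+C_0\sqrt{v\max\{a,b\}}\,(\log p)^{3/4}+C_0vt.
\]
\item[(F4)] \cite{Anderson} If $h$ is centered Gaussian with $\Cov(h)\preceq I$, then any seminorm of $h$ is stochastically no larger than the same seminorm of a $\N(0,I)$ vector.
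\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Throughout, $C$ is taken sufficiently large. Note that $mL\le mg\le p$.

\emph{The damped signal.} Put $x_i=\eps\gamma_i$. Then $s_i/(1+x_i)$ is a $\chi^2$ variable divided by its degrees of freedom, which are $|J_i|\ge\eps g/2$. Apply (F1) with $t=\eta/4$. With probability at least $1-2p^{-3}$,
\begin{equation}\label{eq:pilot}
\tfrac34x_i-\tfrac14\eta\le s_i-1\le\tfrac54x_i+\tfrac14\eta\qquad\text{for all }i.
\end{equation}
The vector $s$ depends only on the deleted coordinates of $\theta$ and on the noise in $Z^{\rm pil}$. Hence, given $s$, the blocks $\vartheta_i\sim\N(0,u_iI)$ are independent, with $u_i=(1-\eps)w_i^2x_i$. Moreover $V^\ell=Q^{-1/2}\vartheta+\xi^\ell$, where the $\xi^\ell$ are i.i.d.\ $\N(0,I)$ and independent of $\vartheta$.

Let $a_i=\max\{\eta,s_i-1\}$, so that $u_i=(1-\eps)^2\eta x_i/a_i$. The left inequality in \eqref{eq:pilot} gives $x_i\le\frac53a_i$. If $a_i>\eta$, the right inequality gives $x_i\ge\frac35a_i$. Therefore
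\begin{equation}\label{eq:u}
(1-\eps)^2\,\eps\min\{\gamma_i,\eps^2/16\}\le u_i\le2\eta.
\end{equation}
From now on we condition on a value of $s$ satisfying \eqref{eq:pilot}.

\emph{The mask is a small linear perturbation.} Let $\bar H^\ell$ follow the recursion \eqref{eq:H} with every $c_\ell$ replaced by $1$. Put $\Psi_\ell=\diag(\psi_i^\ell I_{d_i})$ and $D=\diag(d_iI_{d_i})$. Since $M(h)\psi^\ell=Q^{1/2}\Psi_\ell D^{-1/2}h$,
\[
\bar H^{\ell+1}=(I+A_\ell)\bar H^\ell+V^{\ell+1},\qquad A_\ell=\frac{Q^{1/2}\Psi_\ell D^{-1/2}}{\kappa\sqrt{\eps\ell}}.
\]
Let $E_i$ be the projection on block $i$. Then
\[
\norm{Q^{1/2}\Psi_\ell}^2=\Big\lVert\sum_i(\psi_i^\ell)^2\,Q^{1/2}E_iQ^{1/2}\Big\rVert.
\]
The matrices $Q^{1/2}E_iQ^{1/2}$ have norm $\norm{Q_{ii}}=1$, and they sum to $Q$. With probability at least $1-2p^{-4}$, no $(\psi_i^\ell)^2$ exceeds $10\log p$. Apply (F2) to the variables truncated at this level, with $t=50\log^2p$. With probability at least $1-2p^{-3}$, we obtain $\norm{Q^{1/2}\Psi_\ell}\le\sqrt{2K}+8\log p$ for all $\ell$. Since $d_i\ge g/2$, it follows that
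\[
\norm{A_\ell}\le\frac{2\sqrt{K/g}}{\kappa\sqrt\eps}+\frac{12\log p}{\sqrt{\eps g}}\le\frac{\eps^{5/2}}{50}+\frac{\eps^{5/2}}{200}=\frac{\eps^{5/2}}{40}.
\]
Condition also on values of the $\psi^\ell$ for which this holds. They are independent of $\vartheta$ and the $\xi^\ell$.

Any product of at most $L$ factors $I+A_\ell$ is within $\eps^{3/2}/20$ of $I$. Unrolling the recursion gives
\begin{equation}\label{eq:unroll}
\bar H^\ell=\ell\,\Pi_\ell Q^{-1/2}\vartheta+\sum_{k\le\ell}\Pi_{\ell k}\,\xi^k,\qquad\norm{\Pi_\ell-I},\ \norm{\Pi_{\ell k}-I}\le\eps^{3/2}/20,
\end{equation}
where the $\Pi_{\ell k}$ are such products and $\Pi_\ell$ is their average over $k$. Thus $\bar H^\ell$ is centered Gaussian. By \eqref{eq:Q} and \eqref{eq:u},
\begin{equation}\label{eq:cov}
\Cov(\bar H^\ell)\preceq(1+\eps/20)^2\,(2\ell^2\eta/\eps+\ell)\,I\preceq\ell\,(1+\eps/2)\,I,
\end{equation}
where we used $2\ell\eta/\eps\le\eps/4$.

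\emph{No shrinking occurs.} For $\xi\sim\N(0,I)$, the matrix $M(\xi)$ has independent columns, and column $i$ has covariance $Q^{1/2}E_iQ^{1/2}/d_i$. In the notation of (F3),
\[
a=1,\qquad b^2=\norm{Q^{1/2}D^{-1}Q^{1/2}}\le2K/g,\qquad v^2\le2/g.
\]
In particular $a+b\le\kappa$. Taking $t=2\sqrt{\log p}$ gives $\norm{M(\xi)}\le\kappa(1+\eps/10)$ with probability at least $1-p^{-4}$. The map $h\mapsto\norm{M(h)}$ is a seminorm. By (F4) and \eqref{eq:cov}, with probability at least $1-p^{-3}$,
\[
\frac{\norm{M(\bar H^\ell)}^2}{\kappa^2\ell}\le(1+\eps/2)(1+\eps/10)^2\le1+\eps\qquad\text{for all }\ell.
\]
On this event, induction on $\ell$ shows that $c_\ell=1$ and $H^\ell=\bar H^\ell$ for all $\ell$.

\emph{The means.} By \eqref{eq:unroll},
\[
\bar H_i^\ell=\ell\,(\Pi_\ell Q^{-1/2})_{ii}\,\vartheta_i+e_i^\ell,
\]
where $e_i^\ell$ is centered Gaussian and independent of $\vartheta_i$. By \eqref{eq:cov}, $\Cov(e_i^\ell)\preceq2\ell I$. Next, use (F1), the upper bound in \eqref{eq:jensen}, and the Gaussian tail bound given $\vartheta_i$. With probability at least $1-5p^{-3}$, for all $i$ and $\ell$,
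\begin{gather*}
\vartheta_i^\top(Q^{-1/2})_{ii}\vartheta_i\ge(1-\eps/2)\,u_id_i\tau_i,\qquad|\vartheta_i|^2\le2u_id_i,\\
|\ip{e_i^\ell}{\vartheta_i}|\le4|\vartheta_i|\sqrt{\ell\log p}.
\end{gather*}
We also have $\norm{\Pi_\ell Q^{-1/2}-Q^{-1/2}}\le\eps/20$ and $(Q^{-1/2})_{ii}\succeq I$. Hence
\begin{align*}
\ip{\bar H_i^\ell}{\vartheta_i}&\ge(1-\eps)\,\ell u_id_i\tau_i-\sqrt{32\,\ell u_id_i\log p}\\
&\ge(1-2\eps)\,\ell u_id_i\tau_i-8L\log p,
\end{align*}
where the last step uses $\sqrt{32x\log p}\le\eps x+8L\log p$ and $\tau_i\ge1$.

Substitute this in \eqref{eq:mu}. Since $\sum_{\ell<L}\ell=(1-\eps)L^2/2$ and $L^2/2\le\Lambda\le(1+\eps)L^2/2$,
\[
\kappa\mu_i\ge\frac{(1-2\eps)(1-\eps)}{\sqrt{1+\eps}}\;\tau_i\,Lu_i\sqrt{d_i/2}-\frac{16L\log p}{\sqrt g}.
\]
By \eqref{eq:u} and $d_i\ge(1-\eps)p_i$, the first term is at least $(1-6\eps)\tau_i\bar\delta_i$. The subtracted term is at most $\eps$. The failure probabilities add up to at most $10p^{-3}\le1/p$.
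\end{proof}

\section{Independent p-values for multitask learning}

The preceding results cover multitask regression with a fixed design and known $\Sigma$. If the features are Gaussian with known covariance, as in the model-X framework \cite{CFJL}, we need neither $\Sigma$ nor $n\ge m$.

Let the rows of $X\in\R^{n\times m}$ be i.i.d.\ $\N(0,\Theta^{-1})$, with $\Theta$ known. Let $Y\in\R^{n\times r}$ have rank $r$ almost surely, and depend on $X$ in an arbitrary way. Feature $j$ is null if $X_j$ is independent of $Y$ given the other columns of $X$. Let the columns of $U\in\R^{n\times r}$ be a uniformly random orthonormal basis for the column span of $Y$. Define
\[
\Delta=\diag(\Theta_{jj}^{-1/2}),\qquad R_0=\Delta\Theta\Delta,\qquad Z_j=\text{column $j$ of }\,U^\top X\Theta\Delta.
\]
We run the construction on $Z=(Z_1,\dots,Z_m)$, with $R=R_0\otimes I_r$ and $g=r$.

\begin{theorem}\label{thm:multi}
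\begin{enumerate}
\item[(a)] For every conditional law of $Y$ given $X$, the null p-values are i.i.d.\ uniform and independent of $F$ and the non-null p-values.
\item[(b)] Suppose that $Y=XB+E$, where the rows of $E$ are i.i.d.\ $\N(0,\Sigma)$ and $\Sigma\succ0$ is unknown. Let row $j$ of $B$ be $(\Theta_{jj}/n)^{1/2}\Sigma^{1/2}\theta_j$, with $\theta$ drawn from \eqref{eq:prior} independently of $X$ and $E$. Put $\bar t=r\sum_j\gamma_j(R_0^{-1})_{jj}$. If
\[
r\le n,\qquad \bar t\,r/n\to0,\qquad\bar t^{\,3}/n^2\to0,
\]
then the total variation distance between the law of $Z$ and its law under \eqref{eq:model} and \eqref{eq:prior} tends to zero.
\end{enumerate}
\end{theorem}

Under the conditions of (b) and of Corollary~\ref{cor:BH}, the power comparison in that corollary therefore holds with probability tending to one. Null features do not contribute to $\bar t$, so $m$ may be much larger than $n$.

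\begin{proof}
(a) Use the subscripts $0$ and $1$ for the sets of null and non-null features. Because $X$ has a positive density, the individual null hypotheses imply that $X_0$ is independent of $Y$ given $X_1$. The null columns of $X\Theta$ equal $(X_0-\E[X_0\mid X_1])\Theta_{00}$. They are therefore independent of $(X_1,U)$, and have i.i.d.\ $\N(0,\Theta_{00})$ rows. It follows that $Z_0\sim\N(0,R_{00})$ is independent of $(X_1,U)$.

The statistic $\Xi=(R^{-1}Z)_1$ consists of the non-null columns of $U^\top X\Delta^{-1}$, so it is a function of $(X_1,U)$. Hence $Z_0$ is independent of $\Xi$. The pair $(Z_0,\Xi)$ determines $Z$ linearly. In the model \eqref{eq:model} with $\theta_0=0$, it is likewise true that $Z_0\sim\N(0,R_{00})$ is independent of $\Xi$. So the conditional law of $Z$ given $\Xi$ is the same in the two models.

For bounded continuous $f$ and $h$, and a standard Gaussian vector $\xi$, define
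\[
\phi(x)=\E\big[(f(T_0)-\E f(\xi))\,h(F,T_1)\ \big|\ \Xi=x\big].
\]
For fixed values of the underlying auxiliary standard normal variables, the construction is continuous in $Z$. Thus $\phi$ is bounded and continuous. By Theorem~\ref{thm:exact}, $\E\phi(\Xi)=0$ in \eqref{eq:model} for every $\theta_1$. There $\Xi$ ranges over a full Gaussian location family, which is complete, so $\phi\equiv0$. Hence $\E\phi(\Xi)=0$ in the present model too, which proves (a).

(b) Multiplying $Y$ by $\Sigma^{-1/2}$ does not change its column span, so we may take $\Sigma=I$. We may also take $U=Y(Y^\top Y)^{-1/2}$. Indeed, the remaining random rotation cannot increase total variation distance, and it leaves the law given by \eqref{eq:model} and \eqref{eq:prior} unchanged.

View $Z$ and $\theta$ as $m\times r$ matrices, and put
\[
N=\theta^\top R_0^{-1}\theta/n,\qquad t=n\tr N,\qquad\widehat C=Y^\top Y/n.
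\]
Given $\theta$, the rows of $Y$ are i.i.d.\ $\N(0,I+N)$. By Gaussian conditioning, given $(\theta,Y)$, the matrix $Z$ has mean $\theta(I+N)^{-1}\widehat C^{1/2}$. Its columns are independent and Gaussian, with covariance $R_0-\theta(I+N)^{-1}\theta^\top/n$.

Let $\lambda_k$ be the eigenvalues of $N$. The Kullback--Leibler divergence of this conditional law from $\N(\theta,R)$ is at most
\[
\frac t2\norm{(I+N)^{-1}\widehat C^{1/2}-I}^2+\frac r2\sum_k\Big(\log(1+\lambda_k)-\frac{\lambda_k}{1+\lambda_k}\Big).
\]
The norm is at most $\norm{\widehat C-I-N}+2t/n$, and the second term is at most $rt^2/(4n^2)$. If $t\le n$, the standard bound for Gaussian sample covariances gives $\E[\norm{\widehat C-I-N}^2\mid\theta]=O(r/n)$. The expected divergence given $\theta$ is then $O(tr/n+t^3/n^2)$. Since $\E t=\bar t$, Markov's inequality shows that $t\le n$ with probability tending to one, and that this bound tends to zero in probability. Pinsker's inequality completes the proof.
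\end{proof}

\section{Comparison with other methods}

We compare methods on the fixed design
\begin{equation}\label{eq:equi}
X^\top X=R^{-1},\qquad\sigma=1,\qquad R=\big((1-\rho)I_m+\rho\mathbf 1\mathbf 1^\top\big)\otimes I_g,\qquad0\le\rho\le\tfrac12.
\end{equation}
Here $\theta=\beta$ and $K=1+(m-1)\rho$. This covariance arises when $m$ treatments are compared with a common control on $g$ outcomes. For $g=1$ it is the main example of \cite{LF}, and part (b) below is a group analogue of their whiteout bound.

\begin{theorem}\label{thm:lower}
Consider the design \eqref{eq:equi}, with any $g\ge1$.
\begin{enumerate}
\item[(a)] Suppose that a randomized procedure outputs $(F,T)$ such that, for every $\theta$, the $T_i$ given $F$ are independent $\N(\mu_i,1)$ variables with $\mu_i=\ip{v_i(F)}{\theta_i}$. Then, under \eqref{eq:prior},
\[
\E\sum_i\mu_i\le2\sqrt{mg/K}\,\Big(\sum_i\delta_i^2\Big)^{1/2}.
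\]
\item[(b)] Under \eqref{eq:prior} with $\delta=\max_i\delta_i$, every group knockoff filter at level $q$ satisfies
\[
\E|\widehat S|\le\frac2{c_q}\Big(\frac{3\delta^2m}K+\log2\Big),\qquad c_q=\log\frac2{1+q}+q\log\frac{2q}{1+q}>0.
\]
This holds for every $S$ and $W$, even if they are chosen knowing the $\gamma_i$.
\item[(c)] Suppose instead that all $\theta_i$ equal one vector drawn from $\N(0,\gamma I_g)$, and let $\delta=\gamma\sqrt{g/2}$. If $T_1,\dots,T_m$ are any statistics that are i.i.d.\ $\N(0,1)$ when $\theta=0$, then $m^{-1}\sum_i\E T_i\le\delta\sqrt m/K$.
\end{enumerate}
\end{theorem}

To interpret these bounds, let a fixed fraction $\pi$ of the groups have $\delta_i=\delta$, and let the others be null. By (a), the average mean of a non-null statistic is at most $2\delta\sqrt{g/(\pi K)}$. Theorem~\ref{thm:power} with $L=10$ attains the order $\delta\min\{1,\sqrt{g/K}\}$ for fixed $\delta\ge1$ and $g\gg\log^3p$. So its dependence on $g/K$ is optimal in this class.

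Now take $\rho=1/2$. By (b), a group knockoff filter makes $O(1+\delta^2)$ discoveries in expectation, however large $m$ and $g$ are. By Corollary~\ref{cor:BH}, our filter finds a positive fraction of the $\pi m$ signals as $m\to\infty$ with $g/m\to\infty$, because BH does so for independent Gaussian tests with any fixed positive mean. Finally, (c) shows that no independent null statistics can match the $\chi^2$ test when all effects share one direction.

\begin{proof}
We use two facts about \eqref{eq:equi}. First, for $c\in\R^g$ and $\bar c=(c,\dots,c)$,
\begin{equation}\label{eq:shift}
\bar c^\top R^{-1}\bar c=m|c|^2/K.
\end{equation}
Second, let $\Gamma=\diag(\gamma_iI_g)$ and $\widehat\theta=\E[\theta\mid y]$. Since $R\succeq I/2$,
\begin{equation}\label{eq:post}
\Cov(\widehat\theta)=\Gamma(\Gamma+R)^{-1}\Gamma\preceq2\Gamma^2.
\end{equation}
We also use the entropy inequality $\E_Pf\le\mathrm{KL}(P\|P_0)+\log\E_{P_0}e^f$.

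(a) By \eqref{eq:shift}, the divergence between the laws of $y$ at $\theta$ and at $\theta+\bar c$ is $m|c|^2/(2K)$. By data processing and the chain rule, it is at least $\frac12\E_\theta\sum_i\ip{v_i}{c}^2$. Summing over an orthonormal basis of vectors $c$ gives $\E_\theta\sum_i|v_i|^2\le mg/K$ for every $\theta$.

Under \eqref{eq:prior}, $F$ is independent of $\theta$ given $y$, so $\E\mu_i=\E\ip{v_i}{\widehat\theta_i}$. By \eqref{eq:post}, $\E|\widehat\theta|^2\le2g\sum_i\gamma_i^2=4\sum_i\delta_i^2$. The Cauchy--Schwarz inequality gives (a).

(b) Put $A=(S/2)^{1/2}$, which is block diagonal. We have $A^2\preceq R^{-1}\preceq2I$. Applying \eqref{eq:shift} to a basis of vectors $c$ gives $\tr A^2\le mg/K$.

Given $\theta$, the vectors $U=(X+\widetilde X)^\top y$ and $(X-\widetilde X)^\top y$ are independent. We can write the second as $2AV$, where $V\sim\N(A\theta,I)$ is independent of $U$ given $\theta$; we add independent noise on the kernel of $A$ if necessary. Then $W$ is a function of $(U,V)$, and replacing $V_i$ by $-V_i$ changes only the sign of $W_i$.

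Let $P$ be the law of $(U,V)$ under \eqref{eq:prior}. Let $P_0$ give $U$ the same marginal law, with $V\sim\N(0,I)$ independent of it. Under $P_0$, the signs of the nonzero $W_i$ are fair coin flips given their magnitudes. Reveal these signs in decreasing order of magnitude. Starting from $1$, multiply by $2/(1+q)$ for each plus and by $2q/(1+q)$ for each minus. This is a nonnegative martingale, and by \eqref{eq:filter} it reaches at least $e^{c_q|\widehat S|}$. Ville's inequality gives $P_0(|\widehat S|\ge k)\le e^{-c_qk}$. Hence $\E_{P_0}e^{c_q|\widehat S|/2}\le2$.

Under $P$, given $U$, the vector $V$ is Gaussian with mean $A\,\E[\widehat\theta\mid U]$ and covariance $I+N$. Here $0\preceq N\preceq\gamma A^2$, with $\gamma=\max_i\gamma_i$. Using \eqref{eq:post} and $x-\log(1+x)\le x^2/2$,
\[
\mathrm{KL}(P\|P_0)\le\tfrac12\tr\big(A^2\Cov(\widehat\theta)\big)+\tfrac14\tr N^2\le\tfrac32\gamma^2\tr A^2\le3\delta^2m/K.
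\]
The entropy inequality with $f=c_q|\widehat S|/2$ gives (b).

(c) With $x=\gamma m/K$, the divergence of the law of $y$ from its law at $\theta=0$ is
\[
\tfrac g2\big(x-\log(1+x)\big)\le\tfrac g4x^2=\tfrac12(\delta m/K)^2.
\]
Apply the entropy inequality with $f=\lambda\sum_iT_i$, for which the last term is $m\lambda^2/2$, and optimize over $\lambda>0$. This gives $\sum_i\E T_i\le\delta m^{3/2}/K$.
\end{proof}

\section{Discussion}

We have shown that a regression with large groups, or with many responses, reduces exactly to independent tests, and that the reduction loses no power asymptotically for any design. The gain comes from decorrelating one learned direction in each group, where knockoffs decorrelate whole blocks.

Our results have limits. Validity is exact for every $g\ge2$, but the power guarantee needs large groups. We have not optimized its constants or run simulations, and we make no claim about power for small groups. For fixed designs, the power analysis assumes that the noise covariance is known. Two questions remain open. One is whether a fixed design with an arbitrary unknown response covariance admits the same lossless reduction. The other is whether independent p-values outside the class of Theorem~\ref{thm:lower}(a) can be powerful when $g\ll K$.

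\end{document}
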